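# Tight Bounds for Load Balancing under Adaptive Bin Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** There are $n$ balls in $n$ bins. An adaptive adversary deletes bins until $m$ remain, and the balls of each deleted bin are redistributed. For the 2-split rule with $m=n/2$, Kaplan, Sapir and Stemmer proved linear recourse and, with constant probability, polylogarithmic maximum load. They left $m=o(n)$ open. We show that for every fixed $d\ge2$ and all $2\le m\le n/2$, the $d$-split rule has maximum load $\Theta\big(\frac nm\cdot\frac{\log m}{d^{\log^*m}}\big)$ and optimal worst-case recourse $\Theta(n\log\frac nm)$. For two-choice redistribution we prove maximum load $n/m+\log_2\log n+O(1)$ whenever $m\ge n^{\Omega(1)}$. For uniform redistribution we obtain the tight order for all $m$.

## 1. Introduction

The game starts with $n$ balls in $n$ bins. In each round an adversary, who sees the whole history, deletes a bin. Its balls move to the surviving bins by one of three rules.

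- **Uniform.** Each ball goes to an independent uniformly random bin.
- **Two choices.** Each ball in turn samples two independent uniform bins and joins the less loaded one. Ties go to the first sample.
- **$d$-split.** The $L$ balls are divided into $d$ packets of sizes $s_1\ge\dots\ge s_d$, each $\lceil L/d\rceil$ or $\lfloor L/d\rfloor$. Each packet goes to an independent uniformly random bin.

The first two rules also produce their own initial placement. For $d$-split we allow any *standard start*: uniform placement, two-choice placement, or one ball per bin.

The game ends when $m<n$ bins remain. Put $\rho=n/m$. The *maximum load* $M$ is the largest load seen during the game. The *recourse* $R$ is the sum of the loads of the deleted bins at their deletion times.

### Previous results

Fine, Kaplan and Stemmer [FKS] proved $R=O(n\log n)$ for the uniform rule with $m=1$, and asked for the recourse of $d$-split. The best bounds I know are those of Kaplan, Sapir and Stemmer [KSS]. With $\ell=\lceil\log_2\rho\rceil$, they are as follows.

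- **2-split, $m=n/2$.** $R=O(n)$ with high probability, and $M\le(\log n)^{O(\log(1/\delta))}$ with probability $1-\delta$. Bounding either quantity for $m=o(n)$ is left open.
- **Two choices.** $R=O(\ell n)$ and $M=O(\rho+\ell\log\log n)$.
- **Uniform.** $R=O(\ell n)$, with a load bound that loses an unbounded factor in an intermediate range. For example, it is $O(\ell\log n/\log\log n)$ for $\rho\le\sqrt{\log n}$, and $O(\rho+\log n\log\log\log n)$ for $\rho\ge\log n$.

### New results

Logarithms are natural unless marked, and $\log^*$ is the iterated logarithm. Throughout, $c\ge1$, $d\ge2$ and $0<\varepsilon<1$ are arbitrary fixed constants. Implicit constants may depend on them.

**Theorem 1 (load of $d$-split).** From a standard start, each of the following holds with probability at least $1-m^{-c}$.

(a) For $2\le m<n$ and every adaptive adversary, $M=O\big(\rho\log m/d^{\log^*m}\big)$.

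(b) For $2\le m\le n/2$ and every deletion order fixed in advance, $M=\Omega\big(\rho\log m/d^{\log^*m}\big)$.

In the setting of [KSS], the maximum load is therefore
$$\Theta\big(\log n/2^{\log^*n}\big)$$
with high probability. Adaptivity gains only a constant factor. Each additional packet improves the order of growth, but no fixed $d$ attains $O(\log n/\log\log n)$.

**Theorem 2 (recourse of $d$-split).** For $1\le m<n$ and every adaptive adversary, with probability at least $1-n^{-c}$, we have $R=O(n\log(2\rho))$ from a standard start. From an arbitrary start, $R=O(n\log n)$ with the same probability.

For $m\le n/2$ this is optimal among all algorithms, since deleting a heaviest bin in every round forces $R\ge\sum_{r=m+1}^n n/r$. It answers the question of [FKS] for every fixed $d\ge2$.

**Theorem 3 (two choices).** Against every adaptive adversary, the following holds with probability at least $1-n^{-c}$. At all times, if $r$ bins remain, every load is at most $n/r+O(\log n)$. If $r\ge n^\varepsilon$, every load is at most
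$$n/r+\log_2\log n+O(1).$$

Thus the additive bound of [BCSV] for static two-choice allocation survives adaptive bin deletions.

**Theorem 4 (uniform rule).** For $1\le m<n$ and every adaptive adversary, with probability at least $1-n^{-c}$,
$$M\le\begin{cases}O\!\left(\dfrac{\log n}{\log(2\log n/\rho)}\right)&\text{if }\rho\le\log n,\\[2mm] \rho+O\big(\sqrt{\rho\log n}\big)&\text{if }\rho\ge\log n.\end{cases}$$

Under a fixed deletion order, the final positions of the balls are independent and uniform on the $m$ survivors. So the classical estimates [RS] show that this order of $M$ is tight for every $m$.

**Credit for techniques.** Geometric phases, exponential potentials for 2-split, and the coupling behind Theorem 4 come from [KSS]. Theorem 3 combines the exponential potentials of [PTW] with layered induction [ABKU, BCSV], as [TW] does in the static case. Using two exponents to obtain concentration follows [LS].

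## 2. Preliminaries

We may assume that $n$ is large. For upper bounds we fix the adversary's coins. Since $c$ is arbitrary, constant factors in failure probabilities are harmless.

We use the Azuma–Hoeffding and McDiarmid inequalities. We also use Ville's inequality: a nonnegative supermartingale ever reaches $x$ times its initial value with probability at most $1/x$.

In particular, let $X_t\in[0,1]$ be adapted, with conditional means $q_t$, and let $\sigma,B>0$. Applying Ville's inequality to $\exp(\sigma\sum X_t-(e^\sigma-1)\sum q_t)$ shows that, with probability at least $1-e^{-B}$, all partial sums satisfy
$$\sigma\sum X_t\le(e^\sigma-1)\sum q_t+B.\tag{1}$$

Write $L_i$ for the load of bin $i$. Call a start *$\kappa$-tame* if
$$\sum_i e^{\theta L_i}\le n\exp(e^{\kappa\theta})\qquad\text{for all }\theta\ge1 .$$

**Lemma 1.** For some $\kappa=\kappa(c)$, each standard start is $\kappa$-tame with probability $1-O(n^{-c})$.

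*Proof.* One ball per bin is immediate. In the other two cases $L_i\le N_i$, where $N_i$ counts the occurrences of $i$ among $2n$ independent uniform samples. Since $\Pr(N_i=k)\le2^k/k!$, we have $\mathbb E\sqrt{N_i!}=O(1)$.

Put $\gamma=1/(8c+8)$. By Markov's inequality, $(N_i!)^\gamma\le n^{1/4}$ for all $i$ with probability $1-O(n^{-c})$. The sum $\sum_i\min\{(N_i!)^\gamma,n^{1/4}\}$ has mean $O(n)$, and by McDiarmid's inequality it is $O(n)$ with probability $1-e^{-\Omega(\sqrt n)}$. On both events, $\sum_i(N_i!)^\gamma=O(n)$.

Finally, $y^k/k!\le e^y$ with $y=e^{\theta/\gamma}$ gives $e^{\theta k}\le(k!)^\gamma\exp(e^{\theta/\gamma})$. Sum over the bins and take $\kappa$ large. ∎

## 3. Proof of Theorem 1(a)

A packet is about a $1/d$ fraction of a load. We use this to turn a bound on an exponential moment at parameter $\lambda$ into an exponentially larger bound at parameter $d\lambda$. The step can be repeated $\log^*m-O(1)$ times. The moments are truncated so that they concentrate, and a last argument removes the truncation.

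Fix a $\kappa$-tame start with $\kappa\ge d$. Let $\mu>0$ be a sufficiently small constant depending on $d$ and $\kappa$. We may assume $m$ exceeds a large constant, because $M\le\rho m$.

Put $r_j=n/d^j$. *Phase $j\ge1$* consists of the rounds that leave a number of bins in $[r_j,r_{j-1})$. Let $J$ be the last phase, so $m/d<r_J\le m$, and extend the game to the end of that phase.

Within phase $j$ write $r=r_j$ and $Z=r^{1/4}$. The phase has at most $dr$ rounds. It starts with at most $2dr$ bins, ends with at most $2r$, and always has at least $r$. Define
$$\lambda_{j,k}=\mu d^{\,k-j-1},\qquad W_{j,k}=\sum_i\min\{e^{\lambda_{j,k}\bar L_i},Z\}.$$
The sum is over bins alive at the start of phase $j$. Here $\bar L_i$ is the load at deletion, or at the end of the phase if the bin survives it.

### 3.1 The base estimate

In phase $j$ put $\theta=\lambda_{j,1}=\mu r/n$ and
$$w(x)=\min\{e^x-1,Z\},\qquad g(x)=\int_0^xw(u)\,du,\qquad G=\sum_{i\text{ alive}}g(\theta L_i).$$

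**Lemma 2.** With probability $1-m^{-\omega(1)}$, in every phase $j\le J$ we have $G\le\mu r$ initially and after each round, and $W_{j,0}\le(d+4)r$.

*Proof.* Let $h=\log(1+Z)$, so that $w'(u)=e^u\mathbf 1_{u<h}$. Note that $w(x)\le x+g(x)$, with equality for $x\le h$. Set
$$\Gamma(x,y)=g(x+y)-g(x)-g(y)=\int_0^x\!\!\int_0^yw'(u+v)\,dv\,du .$$
This function is nonnegative and nondecreasing in each argument. Moreover:

- $\Gamma(x,y)\le w(x)w(y)$, because $w'(u+v)\le w'(u)w'(v)$;
- $\Gamma(x,y)\le Zy-g(y)\le Zh$;
- $\Gamma(x,x)=(e^x-1)^2$ for $x\le h/2$.

*One round.* Suppose $G\le\mu r$ and a bin of load $L$ is deleted. Place the packets one at a time, and let $a_i$ be the load of the $i$th target just before its packet arrives. Then
$$\Delta G=-D+\sum_{i=1}^d\Gamma(\theta a_i,\theta s_i),$$
where
$$D=g(\theta L)-\sum_i g(\theta s_i)=\sum_{i=2}^d\Gamma\big(\theta(s_1+\dots+s_{i-1}),\theta s_i\big).$$
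Let $v=\exp(\min\{\theta s_d,h/2\})-1$. Then $v^2\le D\le dZh$. Since $s_1\le s_d+1$ and $\theta\le\mu$,
$$w(\theta s_1)\le e^\theta(1+v)^2-1\le2\mu+4v+2v^2 .$$

During the round $G\le\mu r+dZh\le2\mu r$. Hence the conditional mean of each $w(\theta a_i)$ is at most $(\theta n+2\mu r)/r=3\mu$. For $\mu\le1/(16d)$ we obtain
$$\begin{aligned}\mathbb E[\Delta G+\mu w(\theta s_1)]&\le-v^2+4d\mu(2\mu+4v+2v^2)\\&\le8d\mu^2+16d\mu v-v^2/2\le132d^2\mu^2 .\end{aligned}$$

*One phase.* Suppose the phase starts with $G\le0.9\mu r$. Consider $X=G+\mu\sum w(\theta s_1)$, where the sum is over its completed rounds. Stop $X$ if $G$ exceeds $\mu r$ after a round.

The increments of $X$ are $O(Zh)$ in absolute value. By Azuma's inequality, except with probability $\exp(-\Omega(\sqrt r/\log^2r))$, we always have
$$X\le0.9\mu r+133d^3\mu^2r\le\mu r .$$
So $X$ is never stopped, and $\sum w(\theta s_1)\le r$.

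A deleted bin contributes at most $1+w(\theta s_1)$ to $W_{j,0}$. The survivors contribute at most $\sum(1+w(\theta L_i))\le2r+2\mu r$. Thus $W_{j,0}\le(d+4)r$.

*Starting a phase.* In phase 1, tameness gives
$$G\le\theta^2\sum_i e^{L_i}\le\mu^2r\exp(e^\kappa)\le0.9\mu r.$$
Between phases, $\theta$ and $r$ are divided by $d$, and $Z$ by $d^{1/4}$. Since $e^{u/d}-1\le(e^u-1)/d$, we have $w_{\rm new}(u/d)\le d^{-1/4}w(u)$. Therefore $g_{\rm new}(x/d)\le d^{-5/4}g(x)$. So $G/r$ is multiplied by at most $d^{-1/4}<0.9$.

Induction and a union bound over the phases finish the proof. ∎

### 3.2 Iterating the moment bound

Let $A_0=\exp(e^\kappa)$ and $A_{k+1}=\exp(A_k^3)$. Since $\kappa\ge d$, induction gives $A_k\ge\exp(e^{\kappa d^k})$.

Let $K$ be the largest integer with $A_{K+1}\le r_J^{1/10}$. From $A_{k+1}^4\le\exp(A_k^4)$ we get $\log^*A_k\le k+O(1)$. Hence
$$\log^*m-O(1)\le K\le\log m.\tag{2}$$

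For given $j$ and $k$, put $\lambda=\lambda_{j,k+1}$. Define the *weight* of a packet of size $s$ in phase $j$ as $b=\min\{e^{\lambda s},Z\}$. We have $s\le L/d+1$, $\lambda/d=\lambda_{j,k}$ and $e^\lambda\le A_k$. Therefore
$$\sum_{\text{packets of phase }j}b\le dA_kW_{j,k}.\tag{3}$$

**Lemma 3.** With probability $1-m^{-\omega(1)}$, we have $W_{j,k}\le A_kr_j$ for all $j\le J$ and $0\le k\le K$.

*Proof.* Fix $j$ and $k$. Let $U=\sum_i\min\{e^{\lambda L_i},Z\}$, summed over the bins alive at the start of phase $j$, with a deleted bin keeping its last load. The final value of $U$ is $W_{j,k+1}$.

A packet of weight $b$ multiplies its target's term by at most $b$. It therefore multiplies $U$ by at most $e^{b/r}$ in conditional expectation. The weight is known before the target is drawn, so $U\exp(-\sum b/r)$, with the sum over packets placed so far, is a supermartingale.

Its martingale part has at most $d^2r$ increments, each of absolute value at most $Z$. By Azuma's inequality, except with probability $e^{-\Omega(\sqrt r)}$,
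$$W_{j,k+1}\le(U_{\rm start}+r)\exp\Big(\sum b/r\Big).\tag{4}$$

Assume (4) for all $j\le J$ and $k<K$, and assume the conclusion of Lemma 2, which gives the case $k=0$. We induct on $k$, for all $j$ at once.

For $j\ge2$ we have $\lambda_{j,k+1}=\lambda_{j-1,k}$, so $U_{\rm start}\le W_{j-1,k}\le dA_kr$. For $j=1$ the same bound follows from tameness, since $\lambda\le d^k$. Now (3) and (4) give
$$W_{j,k+1}\le(dA_k+1)e^{dA_k^2}\,r\le A_{k+1}r.\qquad∎$$

### 3.3 Removing the truncation

For $a\ge p>0$ and $z\ge0$, Hölder's inequality gives
$$(1+az)^d\le(1+pz^d)\big(1+a(a/p)^{1/(d-1)}\big)^{d-1}\le(1+pz^d)\,e^{da^2/p}.\tag{5}$$

In phase $j$ use $\lambda=\lambda_{j,K+1}$ and the corresponding weights. The choice of $K$ gives $e^\lambda\le A_K\le\log r$ and $dA_K^2\le\frac1{10}\log r$.

Halt the game before any round that would take the total weight of its phase above $\frac1{10}r\log r$. By (3) and Lemma 3, this happens with probability $m^{-\omega(1)}$. It therefore suffices to analyze the halted game.

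Call a round *heavy* if $e^{\lambda s_1}>Z$, and *light* otherwise. A phase has at most $r^{3/4}\log r$ heavy rounds. Define
$$F=\sum_{i\text{ alive}}\log(1+pe^{\lambda L_i}),\qquad B=(3c+3)\log r .$$
The parameter $p$ starts each phase at $r^{-1.1}$. It is multiplied by $e^{-b/r}$ whenever a packet of weight $b$ is placed in a light round. Thus $p\ge r^{-1.2}$ throughout the phase.

*Light rounds.* The deletion decreases $F$. Expand
$$e^F=\sum_Sp^{|S|}\exp\Big(\lambda\sum_{i\in S}L_i\Big),$$
where $S$ ranges over sets of living bins. A packet multiplies the exponential in the $S$-term by at most $1+|S|b/r\le e^{|S|b/r}$ in expectation. The update of $p$ cancels this factor. So $e^F$ does not increase in expectation.

*Heavy rounds.* Suppose $F\le B$ and a bin of load $L$ is deleted. Put $z=e^{\lambda L/d}$ and $y_i=pe^{\lambda L_i}$. The deletion divides $e^F$ by $1+pz^d$. A packet of size $s$ landing in bin $i$ multiplies $e^F$ by at most $1+e^{\lambda s}y_i/(1+y_i)$.

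The sum $\sum_iy_i/(1+y_i)$ is at most $F\le B$ before the round, and each packet raises it by at most 1. So each packet's multiplier has conditional mean at most $1+az$, where $a=e^\lambda(B+d)/r\ge p$.

By (5), the round multiplies $e^F$ in expectation by at most $e^\eta$, where
$$\eta=da^2r^{1.2}=O(r^{-0.8}\log^4r).$$
The sum of $\eta$ over the heavy rounds of the phase is at most 1.

Consequently $\exp(F-\eta\cdot\#\{\text{heavy rounds so far}\})$, stopped when $F>B$, is a supermartingale indexed by rounds. If the phase starts with $F\le2B/3$, Ville's inequality shows that $F\le B$ after every round, except with probability $e^{1-B/3}=e\,r^{-c-1}$.

*Starting a phase.* In phase 1, tameness gives $F\le r^{-1.1}nA_K\le1$.

For a later phase, suppose the bound on $F$ held in the preceding phase. With $p'=(dr)^{-1.2}$, this gives
$$\sum_i\log(1+p'e^{d\lambda L_i})\le(3c+3)\log(dr).$$
Apply (5) to each bin, with $a=r^{-1.1}$ and with $p'$ in place of $p$. The new phase starts with
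$$F\le\frac{3c+3}{d}\log(dr)+2dr\cdot\frac{a^2}{p'}=\frac Bd+O(1)\le\frac{2B}3 .$$

Summing over phases, $F\le B$ holds after every round with probability $1-O(m^{-c-1})$. Every load in phase $j$ is then at most
$$\frac{B+\log(1/p)}{\lambda}=O\Big(d^{-K}\,\frac{n\log r_j}{r_j}\Big)=O\big(d^{-K}\rho\log m\big).$$
Together with (2) and Lemma 1, this proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

Since $M\ge\rho$, we may assume $m$ is large. The standard starts are invariant in law under relabelling the bins. We may therefore replace the fixed deletion order by an independent uniformly random order.

Call a configuration *$(x,y)$-rich* if at least $e^{-y}m$ living bins have load at least $x$.

Consider the moment when $2m$ bins remain. By Lemma 2, we may assume $G\le\mu r=\theta n$ at that moment, in a phase with $r\ge2m/d$. For $x\ge5$ we have $g(x)\ge\frac x2w(\frac x2)\ge4x$. So bins of load at least $5/\theta$ hold at most $n/4$ balls. Bins of load below $\rho/8$ also hold at most $n/4$ balls.

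The remaining balls occupy at least $\theta n/10\ge\mu m/(5d)$ bins. Hence the configuration is $(x_0,y_0)$-rich, with $x_0=\rho/8$ and a constant $y_0\ge100$.

**Lemma 4.** Let $y\ge100$, and let $D$ be an integer with $2\le D\le e^{\sqrt y}$. Suppose that
$$y':=D(y+3\sqrt y)\le\tfrac14\log m,$$
and put $t=\lceil e^{-\sqrt y}m\rceil$. Start from an $(x,y)$-rich configuration with between $m+t$ and $2m$ bins. After $t$ random deletions, the configuration is $(Dx/d,\,y')$-rich with probability $1-e^{-\Omega(\sqrt m)}$.

*Proof.* Put $\delta=e^{-y-\sqrt y}$ and $u=\lceil\delta m/4\rceil$. Then $\delta/D\ge e^{-y-2\sqrt y}\ge m^{-1/4}$, so $D\le u\le m$.

Mark the bins whose load is initially at least $x$. The number of marked bins deleted is hypergeometric with mean at least $\delta m/2$. By Hoeffding's inequality for sampling without replacement, it is at least $u$ with probability $1-e^{-\Omega(\sqrt m)}$.

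Condition on such a deletion sequence. Choose $u$ marked deleted bins and $m$ bins that survive all $t$ rounds. The first packet of each chosen deleted bin has size at least $x/d$. These $u$ packets have independent destinations, and each hits a given chosen survivor with probability at least $1/(2m)$. That survivor receives at least $D$ of them with probability at least
$$\binom uD(2m)^{-D}\Big(1-\frac1{2m}\Big)^u\ge\frac12\Big(\frac{\delta}{8D}\Big)^D\ge2e^{-y'} .$$

Changing one destination changes the number of such survivors by at most 1. Since $e^{-y'}m\ge m^{3/4}$, McDiarmid's inequality finishes the proof. ∎

Put $Y=\frac14\log m$. As long as $y_k\le Y/4$, apply Lemma 4 with
$$D_k=\Big\lfloor\min\Big\{e^{\sqrt{y_k}},\frac Y{2y_k}\Big\}\Big\rfloor,\qquad x_{k+1}=\frac{D_kx_k}d,\qquad y_{k+1}=D_k(y_k+3\sqrt{y_k}).$$
Here $D_k\ge2$ and $2y_k\le y_{k+1}\le Y$.

If the second term attains the minimum, then $y_{k+1}>Y/4$ and the iteration ends. Otherwise $y_{k+1}\ge e^{\sqrt{y_k}}$, so $v_k=\sqrt{y_k}/4$ satisfies $v_{k+1}\ge e^{v_k}$. The iteration therefore ends after $N\le\log^*m+O(1)$ steps. It uses at most $N+m\sum_ke^{-\sqrt{y_k}}\le m$ rounds, so it fits within the game.

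Since $y_k$ at least doubles in each step,
$$\frac{x_N}{y_N}=\frac{x_0}{y_0}\,d^{-N}\prod_{k<N}\Big(1+\frac3{\sqrt{y_k}}\Big)^{-1}=\Omega(\rho\,d^{-N}).$$
As $y_N>Y/4$, some bin reaches load $x_N=\Omega(\rho\log m/d^{\log^*m})$. The total failure probability is $O(n^{-c})+m^{-\omega(1)}$. ∎

## 5. Proof of Theorem 2

Let $f(x)=x\log x$, with $f(0)=0$. Let $Q\ge0$ be the sum of $f$ over the sizes of all living bins and all packets awaiting placement.

When $L\ge2$, each packet has size at most $2L/3$, so splitting lowers $Q$ by at least $L\log(3/2)$. Thus for every $L\ge0$, splitting lowers $Q$ by at least $0.4(L-1)$.

Since $\log(1+u)\le\sqrt u$, placing a packet of size $s$ on a bin of load $a$ raises $Q$ by
$$a\log(1+s/a)+s\log(1+a/s)\le2\sqrt{as}\le s/4+4a .$$
The increase is zero if $as=0$.

Let $a_1,a_2,\dots$ be the target loads over the whole game. Summing the changes gives $0\le Q_0-0.4(R-n)+R/4+4\sum_t a_t$. Hence, deterministically,
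$$R\le7Q_0+3n+27\sum_ta_t.\tag{6}$$
Always $Q_0\le n\log n$, and $Q_0=O(n)$ for a tame start.

When $r$ bins remain, $a_t$ has conditional mean at most $n/r$. These means sum to at most $dn(1+\log\rho)$. Fix $\Lambda>0$ and apply (1), with $\sigma=1$, to $\min\{a_t/\Lambda,1\}$. With probability at least $1-n^{-c}$,
$$\sum_t\min\{a_t,\Lambda\}\le2dn(1+\log\rho)+c\Lambda\log n .$$

Taking $\Lambda=n$ and using (6) gives $R=O(n\log n)$ from any start. This is $O(n\log\rho)$ if $m\le\sqrt n$.

If $m>\sqrt n$ and the start is standard, take $\Lambda=n/\log n$. Theorem 1(a), with $2c$ in place of $c$, gives $M\le\Lambda$ with probability at least $1-n^{-c}$. Then (6) yields $R=O(n\log(2\rho))$. ∎

## 6. Proof of Theorem 3

Start from empty bins. A *step* either throws one ball or deletes one bin, so there are at most $2n^2$ steps, including the initial placement. In any state, let $r$ be the number of living bins and $a\le n/r$ their mean load. Balls awaiting placement are not counted.

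For $0<\alpha\le1/32$ define
$$\Phi=\sum_ie^{\alpha L_i},\qquad\Psi=\sum_ie^{-\alpha L_i},\qquad P=\Phi\Psi=\sum_{i,j}e^{\alpha(L_i-L_j)},$$
with sums over living bins. We use the product because no deletion can increase it. By Jensen's inequality,
$$r\le\sum_ie^{\pm\alpha(L_i-a)}\le P/r.\tag{7}$$

### 6.1 Drift and the logarithmic bound

A throw increases $\Phi$ and decreases $\Psi$. It therefore multiplies $P$ by at most $1+\xi$, where $\xi$ is the sum of the relative changes of $\Phi$ and $\Psi$.

**Lemma 5.** For every throw, $\mathbb E\xi\le2\alpha^2/r$. If $P>4r^2$, then $\mathbb E\xi\le-\alpha/(16r)$.

*Proof.* Let $X,X'$ be the values of $e^{\alpha L_i}$ at the two samples. Put $\gamma(X)=\mathbb E|X-X'|/(2\mathbb EX)$, and define $\gamma(1/X)$ likewise. The ball selects $\min\{X,X'\}$, so
$$\begin{aligned}r\,\mathbb E\xi&=(e^\alpha-1)(1-\gamma(X))-(1-e^{-\alpha})(1+\gamma(1/X))\\&\le2\alpha^2-\tfrac\alpha2\big(\gamma(X)+\gamma(1/X)\big).\end{aligned}$$

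Let $\nu$ be a median of $X$. If $P>4r^2$, then $\mathbb EX>2\nu$ or $\mathbb E(1/X)>2/\nu$. In the first case,
$$\mathbb E|X-X'|=2\mathbb E(X-X')^+\ge\mathbb E(X-\nu)^+\ge\mathbb EX/2,$$
so $\gamma(X)\ge1/4$. In the second case $\gamma(1/X)\ge1/4$ in the same way. Finally, $2\alpha^2-\alpha/8\le-\alpha/16$. ∎

Take $\alpha=1/32$. By Lemma 5, each step raises $P$ by at most $n$ in expectation. So $P+n(2n^2-t)$, where $t$ counts steps, is a nonnegative supermartingale starting at most at $3n^3$.

With probability $1-O(n^{-c-1})$, we thus always have $P\le n^{c+4}$. Any two loads then differ by at most
$$\Delta:=32(c+4)\log n .$$
This proves the first assertion of Theorem 3.

For the second assertion, run the game down to $m=\lceil n^\varepsilon\rceil$. Halt it if two loads ever differ by more than $\Delta$. We apply concentration bounds to the halted game, and draw conclusions on the event that it never halts.

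### 6.2 An exponential tail at all times

Now take $\alpha=\varepsilon/(128(c+4))$, so that $e^{\alpha\Delta}\le m^{1/4}$.

**Lemma 6.** Except with probability $n^{-\omega(1)}$, we have $P=O(r^2)$ in every state.

*Proof.* Each throw has $|\xi|\le e^{\alpha\Delta}/r\le r^{-3/4}$. Put $\sigma=m^{1/4}$. For a throw from a state with $P>4r^2$, Lemma 5 and Hoeffding's lemma give
$$\mathbb E\exp\Big(\sigma\Big(\xi+\frac\alpha{32r}\Big)\Big)\le\exp\Big(-\frac{\sigma\alpha}{32r}+\frac{\sigma^2}{2r^{3/2}}\Big)\le1 .$$
Apply Ville's inequality from each starting step. Except with probability $2n^2e^{-\sigma}$, the sum of $\xi+\alpha/(32r)$ over such throws is at most 1 in every time interval.

Consider a maximal run of states with $P>4r^2$. Let $r_0$ be the number of bins in the preceding state, which exists because initially $P=n^2$. One step at most doubles $P$. So throughout the run,
$$P\le22r_0^2\,e^{-\alpha S/32},\tag{8}$$
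where $S$ is the sum of $1/r$ over the throws made so far from states of the run.

Suppose the run reaches a state with $s<r_0/2$ bins, and put $u=r_0/s$. In that state $P\ge s^2$, so
$$S\le(32/\alpha)\log(22u^2).$$

In the last state with $2s$ bins, all balls are placed and the mean load is $n/(2s)\ge u/2$. Let $\bar L$ be the mean load, in that state, of the next $s-1$ bins to be deleted. By (7), (8) and Jensen's inequality,
$$\bar L\ge u/2-\alpha^{-1}\log(22u^2).$$
All balls of these bins are rethrown before only $s$ bins remain. Hence $S\ge(s-1)\bar L/(2s)\ge\bar L/4$.

Comparing the bounds on $S$ gives $u=O(1)$. So $r_0=O(r)$ throughout the run, and (8) proves the lemma. ∎

### 6.3 Layered induction

Let $a^*$ be the largest mean load seen so far. A state, and the step taken from it, belong to *epoch* $k=\lfloor a^*\rfloor+1$. Put $n_k=n/k$. Every state of epoch $k$ satisfies
$$k-2\le a<k,\qquad\max_iL_i<k+\Delta,\qquad n_k/2\le r\le2n_k.\tag{9}$$

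Indeed, $a=a^*$ during the initial placement and after each complete round. A deletion changes $a$ by at most $\Delta/m<1$, and throws increase $a$. This gives the first two claims. Next, $n/r\ge\max\{1,a^*\}\ge k/2$. Finally, $r=n$ during the initial placement. Afterwards at most $a+\Delta$ balls are waiting, so $n\le k(r+1)+\Delta\le2kr$.

For an integer $\ell$, put $H(\ell)=\sum_i(L_i-\ell)^+$. By (7) and Lemma 6, in epoch $k$,
$$H(k+i)=O(e^{-\alpha i}r)\qquad(i\ge0).\tag{10}$$

A throw raises $H(\ell)$ only if both samples have load at least $\ell$. This has probability at most $(H(\ell-1)/r)^2$. By (1) and a union bound, except with probability $n^{-\omega(1)}$, every time interval and every $\ell\ge1$ satisfy
$$\#\{\text{throws raising }H(\ell)\}\le2\sum_{\text{throws}}\big(H(\ell-1)/r\big)^2+\log^2n.\tag{11}$$

*Epoch $k$ has $O(n_k)$ throws.* Let $N$ be their number. By (10), there is a constant integer $h\ge1$ such that $H(\ell-1)\le r/10$ throughout the epoch, where $\ell=k+h$.

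Each throw raises $a$ by at least $1/(2n_k)$. Deleting a bin of load $L$ lowers $a$ by
$$\frac{L-a}{r-1}\le\frac{4\big((L-\ell)^++h+2\big)}{n_k}.$$
There are at most $2n_k$ deletions, and the net rise of $a$ over the epoch is at most 3. Thus
$$N\le O(n_k)+8\sum_{\text{deleted}}(L-\ell)^+.$$
The last sum is at most the initial value of $H(\ell)$ plus the number of throws raising it. By (11) this is at most $n_k/5+N/50+\log^2n$. Hence $N=O(n_k)$.

*The tail is doubly exponential.* For $i\ge0$, let $x_i$ be the least nonnegative number such that
$$H(k+i)\le x_in_k+2\log^2n$$
in every state of every epoch $k$. By (10), $x_i=O(e^{-\alpha i})$.

Fix $i\ge1$ and a state of epoch $k$. Its value of $H(k+i)$ is at most the number of earlier throws that raised $H(k+i)$. Apply (11) to the entire past. By (9), epochs $k-j$ with $j>\Delta$ contribute nothing. Therefore
$$H(k+i)\le\log^2n+O(1)\sum_{0\le j\le\min\{\Delta,k-1\}}n_{k-j}\Big(x_{i-1+j}+\frac{2\log^2n}{n_{k-j}}\Big)^2 .$$
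We have $m/2\le n_{k-j}\le(j+1)n_k$ and $\Delta\log^4n/m=o(1)$. It follows that
$$x_i\le O(1)\sum_{j\ge0}(j+1)\,x_{i-1+j}^2 .$$

Put $y_i=\sup_{j\ge0}e^{\alpha j}x_{i+j}$. Then $y_i=O(e^{-\alpha i})$, and $y_{i+1}\le Cy_i^2$ for a constant $C\ge1$. At some constant index $Cy_i\le1/e$, and from then on $Cy_{i+1}\le(Cy_i)^2$.

So $x_I\le1/n$ for a deterministic integer $I=\log_2\log n+O(1)$. Thus $H(k+I)\le3\log^2n$ throughout every epoch $k$.

*The last levels.* Call a throw in epoch $k$ *exceptional* if it lands on a bin of load at least $k+I+1$. Its conditional probability of being exceptional is at most $(H(k+I)/r)^2$. On the events above, these probabilities sum to $O(\log^5n/m)\le n^{-\varepsilon/2}$ over any $\lceil\Delta\rceil+1$ consecutive epochs.

Apply (1) from every starting step, with $\sigma=\frac\varepsilon2\log n$ and $B=(c+3)\log n$. Except with additional probability $O(n^{-c-1})$, each such window contains $O(1)$ exceptional throws.

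Suppose a bin has load $L>k+I+1$ in epoch $k$. The last $L-(k+I+1)$ throws into it were all exceptional. By (9), they occurred in epochs later than $k-\Delta$. Hence
$$L\le k+I+O(1)\le n/r+\log_2\log n+O(1).\qquad∎$$

## 7. Proof of Theorem 4

We use a continuous-time form of the coupling in [KSS], applied once to the whole game rather than separately to each phase.

Give each bin an independent rate-one Poisson process $N_i$. To place a ball, including an initial ball, advance time until the process of a living bin jumps, and put the ball there. By the strong Markov property, this realizes the uniform rule. At time $t$, every living bin has load exactly $N_i(t)$.

Put
$$b=\log(e\rho)+\frac{c\log n}m=O(\min\{\rho,\log n\}).$$
Let $\tau>\rho$ solve $(\tau-\rho)^2=2\tau b$. Then $\tau\le\rho+2b+\sqrt{2\rho b}$. In particular, $\tau=O(\rho)$ and $\tau\le\rho+O(\sqrt{\rho\log n})$.

For a fixed set $S$ of $m$ bins, the Poisson lower tail gives
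$$\Pr\Big(\sum_{i\in S}N_i(\tau)\le n\Big)\le\exp\Big(-\frac{m(\tau-\rho)^2}{2\tau}\Big)=e^{-mb}.$$
There are at most $(e\rho)^m$ such sets. So with probability at least $1-n^{-c}$, each has more than $n$ jumps by time $\tau$. The final survivors hold exactly $n$ balls, so the game ends before time $\tau$. Hence $M\le\max_iN_i(\tau)$.

If $\rho\ge\log n$, the Poisson upper tail and a union bound give $\max_iN_i(\tau)\le\tau+O(\sqrt{\tau\log n})$ with probability at least $1-n^{-c}$. This is the claimed bound.

If $\rho\le\log n$, put $u=\log n/\rho\ge1$ and $x=C\log n/\log(2u)$. For a large constant $C$ we have $x/(e\tau)\ge\sqrt{2u}$. Therefore
$$\Pr(N_i(\tau)\ge x)\le(e\tau/x)^x\le n^{-C/2}.$$
A union bound over the bins finishes the proof. ∎
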